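\documentclass[a4paper,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\title{{\bfseries Real algebraic surfaces of tridegree $(d_1,d_2,2)$\\ with almost maximal number of handles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\maketitle

\begin{abstract}
The first Betti number of the real part of a nonsingular real surface of tridegree $(d_1,d_2,2)$ in $(\CP^1)^3$ is at most $h^{1,1}+h^{2,0}$. Renaudineau showed that for large even $d_1$ and $d_2$ this bound is sharp up to $O(d_1+d_2)$. We construct surfaces which come within an explicit linear error of the bound for all $d_1,d_2\geq 2$. When $d_2\equiv 1 \pmod 4$, the error is at most $d_2-1$, independently of $d_1$. We also obtain counterexamples to Viro's conjecture for all $d_1\geq 4$ and $d_2\geq 3$. This includes the tridegrees $(d,3,2)$ with $d\geq 4$, for which the question was open.
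\end{abstract}

\section{Introduction}

Let $X$ be a nonsingular simply-connected projective surface defined over $\R$, and let $\R X$ be its set of real points. Betti numbers are taken with coefficients in $\Z/2\Z$, and $S_2$ denotes the closed orientable surface of genus $2$. The Smith--Thom inequality and the Comessatti inequality (see \cite{DK}) read
$$
2b_0(\R X)+b_1(\R X)\leq 2+2h^{2,0}(X)+h^{1,1}(X),\qquad \chi(\R X)\geq 2-h^{1,1}(X).
$$
Together they give
\begin{equation}
b_1(\R X)\leq h^{1,1}(X)+h^{2,0}(X).
\label{classical}
\end{equation}
Viro suggested in 1980 that the second term could be dropped (see \cite{V80}).

\begin{conjecture}[Viro]
One has $b_1(\R X)\leq h^{1,1}(X)$.
\end{conjecture}

For double planes this is a form of Ragsdale's conjecture, which Itenberg disproved in \cite{It}. Stronger counterexamples were found by Haas \cite{Ha} and, for surfaces in $\CP^3$, by Bihan \cite{Bi}. Brugall\'e \cite{Br} then proved that (\ref{classical}) is asymptotically sharp for double planes.

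We consider nonsingular surfaces of tridegree $(d_1,d_2,2)$ in $(\CP^1)^3$, with the standard real structure. Their Hodge numbers are (see \cite{R1})
$$
h^{2,0}=(d_1-1)(d_2-1),\qquad h^{1,1}=6d_1d_2-2d_1-2d_2+4.
$$
We measure the sharpness of (\ref{classical}) by the non-negative integer
$$
\delta(d_1,d_2)=7d_1d_2-3d_1-3d_2+5-\max_X\, b_1(\R X),
$$
where $X$ runs over the nonsingular real surfaces of tridegree $(d_1,d_2,2)$. It is symmetric in $d_1$ and $d_2$.

These surfaces were studied by Renaudineau \cite{R1}. He observed that Viro's conjecture holds if $\min(d_1,d_2)\leq 2$, by (\ref{classical}) and by Kharlamov's theorem on elliptic surfaces (see \cite{AM}). He constructed a surface of tridegree $(4,4,2)$ with $b_1=h^{1,1}+4$, and he proved that $\delta(2k,2l)=O(k+l)$ for $k$ and $l$ large, with unspecified constants. He left open the existence of counterexamples in tridegree $(d,3,2)$. To our knowledge, these results have not been improved since.

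For an integer $d\geq 2$, put
$$
\rho(d)=\begin{cases}
1 & \text{if } d\equiv 1 \pmod 4,\\
2 & \text{if } d \text{ is even},\\
3 & \text{if } d\equiv 3 \pmod 4.
\end{cases}
$$
The following theorem is proved in Section \ref{construction}.

\begin{theorem}
\label{main}
For all $d_1,d_2\geq 2$, there exists a nonsingular real algebraic surface $X$ of tridegree $(d_1,d_2,2)$ in $(\CP^1)^3$ such that $\chi(\R X)=2-h^{1,1}(X)$ and
$$
\R X\simeq \nu S_2\sqcup M,\qquad \nu=\tfrac12\,(d_1-2)\bigl(d_2-\rho(d_2)\bigr),
$$
where $M$ is a non-empty closed surface. In particular,
$$
b_1(\R X)\geq h^{1,1}(X)+(d_1-2)\bigl(d_2-\rho(d_2)\bigr).
$$
\end{theorem}

In Section \ref{counterexamples} we draw two consequences.

\begin{theorem}
\label{gap}
Let $d_1,d_2\geq 2$.
\begin{enumerate}
\item If $d_2\equiv 1\pmod 4$, then $\delta(d_1,d_2)\leq d_2-1$.
\item If $d_2$ is even, then $\delta(d_1,d_2)\leq d_1+d_2-3$.
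\item In all cases, $\delta(d_1,d_2)\leq d_1+2d_2-5$.
\end{enumerate}
\end{theorem}

Thus the asymptotic theorem of \cite{R1} holds with explicit constants and with no assumption on the size or the parity of the degrees. The first statement also improves the order of the error. For fixed $d_2\equiv 1\pmod 4$, the bound (\ref{classical}) is sharp up to an additive constant, and the maximal first Betti number is $(7d_2-3)d_1+O(1)$.

\begin{theorem}
\label{viro}
Viro's conjecture is false in every tridegree $(d_1,d_2,2)$ with $d_1\geq 4$ and $d_2\geq 3$.
\end{theorem}

Among the tridegrees $(d_1,d_2,2)$, Viro's conjecture therefore remains undecided only for $(3,3,2)$. We do not determine the exact value of $\delta(d_1,d_2)$ for $d_1,d_2\geq 3$, and we do not know whether it is bounded in this range. In tridegree $(4,4,2)$, Theorem \ref{main} gives the same value $88$ as \cite{R1}, so the values $90$ and $92$ remain open.

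The surface $Az^2+Bz+C=0$ is generically a double covering of $(\CP^1)^2$ ramified along $B^2-4AC=0$, and the difficulty is to produce a good curve with an equation of this special form. In \cite{R1} this is done by gluing curves with many nodes in special position. Here we keep the curve reducible throughout the gluing, with two factors $A$ and $C$ of the same bidegree, and we take $B$ small.

The mechanism which creates the components of genus $2$ is due to Brugall\'e \cite{Br}, and it is also used in \cite{R1,R2}. One perturbs the union of a graph and an axis, glues the result to its mirror image, and takes opposite signs in the half-planes $x>0$ and $x<0$. Our main new ingredient is a reducible curve which carries this structure along two axes at once, and whose two factors have the same bidegree.

Section \ref{gluing} contains the gluing statement, and Section \ref{covering} passes from reducible curves to surfaces. Theorem \ref{main} is proved in Section \ref{construction}, and Theorems \ref{gap} and \ref{viro} in Section \ref{counterexamples}. The two elementary curves used in the gluing are constructed in Section \ref{blocks}.

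\section{Gluing of reducible curves}
\label{gluing}

We need a simple case of Viro's patchworking for a pair of transversal curves (compare \cite{V06,St}), and we prove it directly.

A real polynomial in $x,y$ of degree at most $k$ in $x$ and at most $l$ in $y$ can be regarded as a polynomial \textit{of bidegree $(k,l)$}. The bidegree is part of the data. The zero set of the polynomial in the torus $T=(\RP^1)^2$ is that of its bihomogenization, and it may contain the line $x=\infty$ or $y=\infty$. If $k$ and $l$ are even, the sign of the polynomial is well defined on $T$. We denote by $V_0$, $V_\infty$, $H_0$, $H_\infty$ the lines $x=0$, $x=\infty$, $y=0$, $y=\infty$ of $T$.

Fix an integer $m\geq 1$. Consider a triple $\cB=(e,P,R)$, where $e\in\{0,1\}$ and
$$
P=\sum_{j=0}^k P_j(x)y^j,\qquad R=\sum_{j=0}^l R_j(x)y^j
$$
are real polynomials of bidegrees $(m,k)$ and $(m,l)$. We call $(k,l)$ the \textit{degrees} of $\cB$, and $n=\lceil (e+k+l)/2\rceil$ its \textit{height}. Put
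$$
F=-x\,y^e PR,
$$
regarded as a polynomial of bidegree $(2m+2,2n)$, and
$$
T_+(\cB)=\{F\geq 0\}\subset T,\qquad T_-(\cB)=\{F<0\}\subset T.
$$
The \textit{sides} of $\cB$ are the line $H_0$ if $e=1$ (the \textit{bottom side}) and the line $H_\infty$ if $e+k+l$ is odd (the \textit{top side}). The zero set of $F$ is the union of $V_0$, $V_\infty$, $\{P=0\}$, $\{R=0\}$ and the sides.

\begin{definition}
The triple $\cB$ is a block if
\begin{itemize}
\item the curves $V_0$, $V_\infty$, $\{P=0\}$, $\{R=0\}$ and the sides are nonsingular and pairwise transversal at all their real points, and no three of them have a common real point;
\item each side meets $\{PR=0\}$ in $2m$ real points.
\end{itemize}
A block of height $n$ is extremal if $\chi(T_-(\cB))=(3m+2)n-m$.
\end{definition}

The \textit{trace} of a block on its bottom side is the pair $(P_0,R_0)$, and its trace on its top side is $(P_k,R_l)$. Multiplying $P$ or $R$ by a positive constant changes neither the curves nor the signs. We therefore consider each entry of a trace up to a positive factor.

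\begin{definition}
Let $\cB$ be a block.
\begin{itemize}
\item A collar on a side $H$ is a closed annulus in $\{0<x<\infty\}$ which is the closure of a component of $\{F>0\}$, which meets $H_0\cup H_\infty$ exactly along a segment of $H$, and which contains no double point of $\{F=0\}$ except the two ends of this segment. The projection of the segment to the $x$-axis is the base of the collar.
\item A pair of pants of $\cB$ is a component of $T_+(\cB)$ which lies in $(\R^*)^2$, contains no double point of $\{F=0\}$, and is homeomorphic to a disc with two holes.
\end{itemize}
\end{definition}

\begin{proposition}
\label{glue}
Let $\cB=(e,P,R)$ be a block of degrees $(k,l)$ and height $n$ which has a top side. Let $\cB'=(1,P',R')$ be a block of degrees $(k',l')$ and height $n'$. Assume that the top trace of $\cB$ equals the bottom trace of $\cB'$. Then there exists a block $\cB\cB'$ of degrees $(k+k',l+l')$ and height $n+n'-1$ with the following properties.
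\begin{enumerate}
\item It has a bottom side if and only if $\cB$ has one, and a top side if and only if $\cB'$ has one. These sides keep their traces and their collars, with the same bases.
\item If $\cB$ and $\cB'$ are extremal, so is $\cB\cB'$.
\item The pairs of pants of $\cB$ and $\cB'$ persist in $\cB\cB'$. Each segment which is the base both of a collar on the top side of $\cB$ and of a collar on the bottom side of $\cB'$ gives one more pair of pants.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize so that $P_k=P'_0$ and $R_l=R'_0$. For $t>0$, put
$$
P^t=P+y^k\bigl(P'(x,ty)-P'_0\bigr),\qquad R^t=R+y^l\bigl(R'(x,ty)-R'_0\bigr),
$$
and $F^t=-xy^eP^tR^t$. We show that $\cB\cB'=(e,P^t,R^t)$ is suitable for $t$ small. Since $e+k+l=2n-1$, its height, sides and traces are as stated.

Let $K$ be large and $t<K^{-2}$. Divide $T$ into the three parts
$$
|y|\leq K,\qquad K\leq |y|\leq (Kt)^{-1},\qquad |y|\geq (Kt)^{-1}.
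$$
We have
\begin{equation}
y^{-k}P^t=\sum_{j<k}P_j\,y^{j-k}+P_k+\sum_{j>0}P'_j\,(ty)^j,
\label{neck}
\end{equation}
and similarly for $R^t$.

The middle part consists of two annuli. There, (\ref{neck}) differs from $P_k$ by a polynomial in $x$ of degree at most $m$ whose coefficients are $O(1/K)$, uniformly in $t$. By the definition of a block, $P_kR_l$ has $2m$ simple roots in $\R^*$. Hence, for $K$ large, $\{F^t=0\}$ consists in each annulus of $2m+2$ disjoint arcs transversal to the horizontal circles. Two of the arcs lie on $V_0\cup V_\infty$, and there is one near each root of $P_kR_l$. They cut the annulus into $2m+2$ bands, on which $F^t$ has alternating signs.

Fix such a $K$. Take it so large that $\{PR=0\}$ in $\{|y|\geq K\}$, and $\{P'R'=0\}$ in $\{|y|\leq 1/K\}$, also consist of $2m$ disjoint arcs transversal to the horizontal circles and disjoint from $V_0\cup V_\infty$. We may also assume that these two regions meet no pair of pants and no collar on the remaining sides.

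Now let $t\to 0$. On the first part, $(P^t,R^t)$ tends to $(P,R)$. On the third part, use the coordinate $w=ty$, with $|w|\geq 1/K$. By (\ref{neck}), $(y^{-k}P^t,y^{-l}R^t)$ tends to $(P'(x,w),R'(x,w))$. Both convergences are $C^1$ in the standard charts, including those at infinity. Moreover,
$$
F^t=-x\,y^{2n-1}\,(y^{-k}P^t)(y^{-l}R^t),
$$
and $y^{2n-1}$ has the sign of $w$. Transversal configurations are stable under $C^1$-small perturbations. So, for $t$ small, the curves and the signs in the first part are isotopic to those of $\cB$ in $\{|y|\leq K\}$, and those in the third part are isotopic to those of $\cB'$ in $\{|w|\geq 1/K\}$. Thus $\cB\cB'$ is a block, the first property holds, and the pairs of pants persist.

Up to homotopy, $T_-(\cB\cB')$ is obtained from $T_-(\cB)\sqcup T_-(\cB')$ by attaching the negative bands of the middle part. There are $m+1$ of them in each annulus. If both blocks are extremal, then
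$$
\chi(T_-(\cB\cB'))=(3m+2)(n+n')-2m-(2m+2)=(3m+2)(n+n'-1)-m.
$$

Finally, let two collars as in the third property have the same base. Exactly one of the two bands over this base is positive, and it is attached to both collars. Two annuli joined by a band form a disc with two holes. This one lies in $(\R^*)^2$ and contains no double point of $\{F^t=0\}$, so it is a component of $T_+(\cB\cB')$.
\end{proof}

We will use two symmetries. For a block $\cB=(e,P,R)$ of degrees $(k,l)$ and height $n$, put
\begin{align*}
\overline{\cB}&=\bigl(2n-e-k-l,\ y^kP(x,1/y),\ y^lR(x,1/y)\bigr),\\
\cB^*&=\bigl(e,\ -x^mR(1/x,y),\ -x^mP(1/x,y)\bigr).
\end{align*}
The corresponding polynomials are $y^{2n}F(x,1/y)$ and $x^{2m+2}F(1/x,y)$. Hence $\overline{\cB}$ and $\cB^*$ are blocks, and they are extremal if $\cB$ is. The first symmetry exchanges the top and bottom sides, together with their traces and collars. The second one exchanges the two degrees, and transforms the bases of the collars by $x\mapsto 1/x$.

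\section{Double coverings ramified near a reducible curve}
\label{covering}

\begin{proposition}
\label{surface}
Let $\cB=(e,P,R)$ be a block of degrees $(k,l)$ and height $n$, with $e+k\leq n$ and $l\leq n$. Assume that $\cB$ has at least $\nu$ pairs of pants. Then there exists a nonsingular real surface $X$ of tridegree $(m+1,n,2)$ in $(\CP^1)^3$ such that
$$
\chi(\R X)=-2\chi(T_-(\cB))\qquad\text{and}\qquad \R X\simeq \nu S_2\sqcup M,
$$
with $M$ non-empty.
\end{proposition}

\begin{proof}
By assumption, $A=xy^eP$ and $C=R$ can both be regarded as polynomials of bidegree $(m+1,n)$, and $F=-AC$. Choose a real polynomial $B$ of bidegree $(m+1,n)$ which vanishes at no real double point of $\{F=0\}$. For $\tau>0$ small, consider the surface
$$
X_\tau=\{Az^2+\tau Bz+C=0\}\subset(\CP^1)^3
$$
and its discriminant $\Delta=\tau^2B^2+4F$.

Away from the double points, the real curve $\{\Delta=0\}$ is a small isotopic displacement of $\{F=0\}$. Near a double point there are local coordinates $(\xi,\eta)$ in which $4F/B^2=\xi\eta$, so that $\Delta/B^2=\xi\eta+\tau^2$. Thus $0$ is a regular value of $\Delta$ on $T$. The set $Y=\{\Delta\geq 0\}$ is a compact surface with boundary, obtained from $T_+(\cB)$ by thickening each double point, and its complement is homeomorphic to $T_-(\cB)$. Since $\chi(T)=0$, we get $\chi(Y)=-\chi(T_-(\cB))$. The surface $Y$ has $\nu$ components which are discs with two holes in $(\R^*)^2$, and a further component which contains $V_0$.

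A real common zero of $A$ and $C$ is a double point of $\{F=0\}$, so $A$, $B$, $C$ have no real common zero. Hence, near its real points and over each standard affine chart of $T$, the surface $X_\tau$ is isomorphic to the double covering $U^2=\Delta$. It follows that $X_\tau$ has no real singular point, and that $\R X_\tau\to Y$ is two-to-one over the interior and one-to-one over the boundary. So $\chi(\R X_\tau)=2\chi(Y)$. Each of the $\nu$ discs with two holes lies in one chart, and its preimage is its double, which is $S_2$. The preimage of the rest of $Y$ is non-empty.

The surface $X_\tau$ may have non-real singular points. A small generic real perturbation of its equation removes them and does not change the topology of the real part.
\end{proof}

\section{Surfaces with many handles in every tridegree $(d_1,d_2,2)$}
\label{construction}

For a polynomial $f(x)$ of degree $m$, put $f^*(x)=x^mf(1/x)$. The following statement is proved in Section \ref{blocks}.

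\begin{theorem}
\label{elementary}
For every $m\geq 1$, there exist real polynomials $p(x)$ and $r(x)$ of degree $m$, distinct segments $I_1,\dots,I_{m-1}\subset(0,\infty)$, and extremal blocks $\cE$ and $\cM$ with the following properties. Say that a side is
\begin{itemize}
\item of type $\alpha$ if its trace is $(-p,r)$ and it carries collars with bases $I_1,\dots,I_{m-1}$;
\item of type $\beta$ if its trace is $(-r^*,p^*)$ and it carries collars whose bases are the images of $I_1,\dots,I_{m-1}$ under $x\mapsto 1/x$.
\end{itemize}
The block $\cE$ has degrees $(1,2)$, height $2$, a bottom side of type $\alpha$ and no top side. The block $\cM$ has degrees $(2,2)$, height $3$, a bottom side of type $\alpha$ and a top side of type $\beta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=d_1-1$. Theorem \ref{elementary} and the two symmetries provide the following extremal blocks.
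$$
\begin{array}{c|c|c|c}
\text{block} & \text{degrees} & \text{bottom side} & \text{top side}\\ \hline
\rule{0pt}{11pt}\overline{\cE} & (1,2) & \text{none} & \alpha\\
\cM & (2,2) & \alpha & \beta\\
\overline{\cM} & (2,2) & \beta & \alpha\\
\cE^* & (2,1) & \beta & \text{none}
\end{array}
$$
By Proposition \ref{glue}, a top side and a bottom side of the same type can be glued. The result is extremal, and each gluing creates $m-1$ pairs of pants.

For $j\geq 1$, let $\cM_j=\cM\,\overline{\cM}\,\cM\cdots$ be obtained by gluing successively $j$ alternating blocks. It has degrees $(2j,2j)$ and a bottom side of type $\alpha$. If $j$ is odd, its top side is of type $\beta$. Define a block $\cB=(e,P,R)$ by the following table, where $\overline{\cE}\cM_0$ means $\overline{\cE}$.
$$
\begin{array}{l|c|c|c|c}
\multicolumn{1}{c|}{d_2} & \cB & e & (k,l) & \text{number of gluings}\\ \hline
\rule{0pt}{11pt}2j+3,\ j\geq 1 \text{ odd} & \overline{\cE}\cM_j\cE^* & 0 & (2j+3,2j+3) & j+1\\
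2j+2,\ j\geq 0 & \overline{\cE}\cM_j & 0 & (2j+1,2j+2) & j\\
2j+1,\ j\geq 1 \text{ odd} & \cM_j & 1 & (2j,2j) & j-1
\end{array}
$$
The three rows correspond to $\rho(d_2)=1,2,3$, and they cover all $d_2\geq 2$. In each row, $\cB$ has height $d_2$, one has $e+k\leq d_2$ and $l\leq d_2$, and the number of gluings is $\frac12(d_2-\rho(d_2))$. Since $m-1=d_1-2$, the block $\cB$ has at least $\nu$ pairs of pants.

Proposition \ref{surface} now gives a nonsingular real surface $X$ of tridegree $(d_1,d_2,2)$ with $\R X\simeq\nu S_2\sqcup M$ and $M\neq\emptyset$. As $\cB$ is extremal,
$$
\chi(\R X)=-2\bigl((3d_1-1)d_2-d_1+1\bigr)=2-h^{1,1}(X).
$$
Therefore
$$
b_1(\R X)=2b_0(\R X)-\chi(\R X)\geq 2(\nu+1)+h^{1,1}(X)-2=h^{1,1}(X)+2\nu.
$$
\end{proof}

\section{Sharpness estimates and counterexamples to Viro's conjecture}
\label{counterexamples}

\begin{proof}[Proof of Theorem \ref{gap}]
By Theorem \ref{main},
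\begin{align*}
\delta(d_1,d_2)&\leq (d_1-1)(d_2-1)-(d_1-2)\bigl(d_2-\rho(d_2)\bigr)\\
&=d_2-1+\bigl(\rho(d_2)-1\bigr)(d_1-2).
\end{align*}
This gives the first two statements. For the third one, exchange $d_1$ and $d_2$ and use $\rho(d_1)\leq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{viro}]
Apply Theorem \ref{main} with the first two factors exchanged. It gives a surface of tridegree $(d_1,d_2,2)$ with
$$
b_1(\R X)-h^{1,1}(X)\geq (d_2-2)\bigl(d_1-\rho(d_1)\bigr),
$$
and the right-hand side is positive for $d_1\geq 4$ and $d_2\geq 3$.
\end{proof}

Here are the first values, with the better order of the first two factors in each case.
$$
\begin{array}{l|ccccc}
\text{tridegree} & (4,3,2) & (5,3,2) & (4,4,2) & (5,4,2) & (5,5,2)\\ \hline
\rule{0pt}{11pt}h^{1,1} & 62 & 78 & 84 & 106 & 134\\
\text{Theorem \ref{main}} & 64 & 82 & 88 & 114 & 146\\
h^{1,1}+h^{2,0} & 68 & 86 & 93 & 118 & 150
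\end{array}
$$

\begin{remark}
For $d$ even, the maximal first Betti number in tridegree $(d,5,2)$ is now known up to one handle: one has $\delta(d,5)\in\{2,4\}$. Indeed, $\delta(d,5)\leq 4$ by Theorem \ref{gap}. It is even, because $b_1(\R X)\equiv\chi(X)\equiv h^{1,1}\pmod 2$ and $h^{2,0}=4(d-1)$. Equality in (\ref{classical}) would force equality in both the Smith--Thom and the Comessatti inequalities. By Rokhlin's congruence (see \cite{DK}), $\chi(\R X)=2-h^{1,1}$ would then be congruent modulo $16$ to the signature $2+2h^{2,0}-h^{1,1}$. This is impossible, since $8$ does not divide $h^{2,0}$.
\end{remark}

\section{The two elementary blocks}
\label{blocks}

This section proves Theorem \ref{elementary}. The block $\cE$ is a variant of the reducible curve of \cite[Section 5]{Br}.

\subsection{Polynomials with negative roots}

For $0\leq i\leq 4m$, put $c_i=4^{\,i(4m-i)}$, so that $c_i=c_{4m-i}$. The next lemma is a special case of a classical fact (see \cite{Hu}).

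\begin{lemma}
\label{roots}
For $0\leq a<b\leq 4m$, the polynomial $\sum_{i=a}^b c_ix^{i-a}$ has $b-a$ simple negative roots.
\end{lemma}

\begin{proof}
Let $a\leq j\leq b$ and $x_j=-4^{2j-4m}$. Then $c_i|x_j|^i=4^{j^2-(i-j)^2}$. Since $2\sum_{s\geq 1}4^{-s^2}<1$, the term of index $j$ dominates the sum of the others at $x_j$. So the signs of the polynomial at $x_a,\dots,x_b$ alternate.
\end{proof}

Put $r=\sum_{i=0}^m c_ix^i$, so that $r^*=\sum_{i=0}^m c_{3m+i}x^i$. For $n\in\{2,3\}$, define a polynomial $E=\sum_{j=0}^n E_j(x)y^j$ of bidegree $(m,n)$ as follows. In both cases,
$$
E_0=r,\qquad E_1=\sum_{i=1}^m c_{m+i}x^i.
$$
The remaining coefficients are
$$
E_2=\sum_{i=1}^m c_{2m+i}x^i\quad\text{if } n=2,\qquad\quad
E_2=\sum_{i=1}^{m-1} c_{2m+i}x^i,\quad E_3=r^*\quad\text{if } n=3.
$$
Then
\begin{equation}
E(x,x^m)=\sum_{i=0}^{(n+1)m}c_ix^i.
\label{restriction}
\end{equation}

For $0<\lambda<1/m$, put
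$$
p=\prod_{i=1}^m(x-i\lambda),\qquad q=p^*=\prod_{i=1}^m(1-i\lambda x),\qquad G=qy-p.
$$
All roots of $p$ and $q$ are positive and simple, and those of $p$ are smaller than those of $q$. The curve $\Gamma=\{G=0\}\subset T$ is the graph of $p/q$. The restriction of $E$ to $\Gamma$ is given by the polynomial $q^nE(x,p/q)$, of degree at most $(n+1)m$. It tends to (\ref{restriction}) as $\lambda\to 0$. By Lemma \ref{roots}, we can fix $\lambda$ so small that it has $(n+1)m$ simple negative roots, for both values of $n$. Put
$$
I_i=[i\lambda,(i+1)\lambda],\qquad 1\leq i\leq m-1.
$$

Regard $u=yG$ as a polynomial of bidegree $(m,n)$. Its zero set in $T$ is
$$
D=\Gamma\cup H_0\quad\text{if } n=2,\qquad\quad D=\Gamma\cup H_0\cup H_\infty\quad\text{if } n=3.
$$
The curve $D$ is transversal to $V_0$ and $V_\infty$. Its singular points are transversal crossings in $\{0<x<\infty\}$. They lie on $H_0$ over the roots of $p$ and, if $n=3$, on $H_\infty$ over the roots of $q$. The choice of $\lambda$, together with Lemma \ref{roots} applied to $r$ and $r^*$, gives the following.

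\begin{lemma}
\label{zeros}
All zeros of $E$ on $D$ are simple and lie in $\{-\infty<x<0\}$. There are $(n+1)m$ of them on $\Gamma$, and $m$ on each horizontal line contained in $D$. \qed
\end{lemma}

\subsection{Proof of Theorem \ref{elementary}}

Let $\varepsilon>0$ be small. Define $\cE=(1,P,R)$, using $n=2$, by
$$
P=G,\qquad R=yG+\varepsilon E.
$$
Define $\cM=(1,P,R)$, using $n=3$, by
$$
P=G-\varepsilon(E_2y+E_3y^2),\qquad R=yG+\varepsilon(E_0+E_1y).
$$
The degrees are $(1,2)$ and $(2,2)$ respectively, and the height is $n$. In both cases $(P_0,R_0)=(-p,\varepsilon r)$. For $\cM$ one has $(P_2,R_2)=(-\varepsilon r^*,p^*)$. So the sides and traces are as required, and each side meets $\{PR=0\}$ in $2m$ real points.

We treat the two cases together. Regard $u_1=yP$ and $u_2=R$ as polynomials of bidegree $(m,n)$. If $n=3$, the zero set of $u_2$ then contains $H_\infty$. Both $u_1$ and $u_2$ tend to $u$ as $\varepsilon\to 0$, and
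$$
F=-x\,u_1u_2,\qquad u_2-u_1=\varepsilon E.
$$

\medskip\noindent\textit{Local description.}
Outside small neighborhoods of the crossings of $D$, each of the curves $\{u_1=0\}$ and $\{u_2=0\}$ is nonsingular and $C^1$-close to $D$. Their common points are the solutions of $u_1=E=0$. By Lemma \ref{zeros}, they meet transversally, once near each zero of $E$ on $D$, and nowhere else.

Near a crossing of $D$ on $H_0$, one has $E>0$, since $r$ is positive on $(0,\infty)$. The functions $\xi=y$ and $\eta=P/E$ are coordinates on a neighborhood independent of $\varepsilon$, and
\begin{equation}
u_1/E=\xi\eta,\qquad u_2/E=\xi\eta+\varepsilon.
\label{model}
\end{equation}
So $\{u_1=0\}$ keeps the crossing, while $\{u_2=0\}$ is a hyperbola disjoint from it. If $n=3$, near a crossing on $H_\infty$ one has $E/y^3>0$, since $r^*$ is positive on $(0,\infty)$. In the coordinates $\xi=1/y$ and $\eta=(R/y^2)/(E/y^3)$,
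\begin{equation}
u_2/E=\xi\eta,\qquad u_1/E=\xi\eta-\varepsilon.
\label{model2}
\end{equation}
None of the double points just found lies on $V_0\cup V_\infty$, and both curves are transversal to these lines. Hence $\cE$ and $\cM$ are blocks.

This description also shows that $\{u_1u_2\leq 0\}$ is a union of thin strips along $D$, pinched near the zeros of $E$ and at the crossings. Near a crossing, its complement has four components, one for each quadrant of $D$.

\medskip\noindent\textit{Euler characteristic.}
In $\{0<x<\infty\}$, the set $T_-$ is $\{u_1u_2>0\}$. By the above, it is homeomorphic to $\{0<x<\infty\}\setminus D$. The $n-1$ horizontal lines of $D$ cut the open annulus $\{0<x<\infty\}$ into $n-1$ open discs. They cut the part of $\Gamma$ in this annulus into $(n-1)m+1$ disjoint arcs, each properly embedded in one of the discs. So this part of $T_-$ consists of $(n-1)m+n$ open discs.

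In $\{-\infty<x<0\}$, the set $T_-$ is $\{u_1u_2<0\}$. There, $D$ consists of $n$ disjoint arcs joining $V_0$ to $V_\infty$. By Lemma \ref{zeros}, the $n$ strips along them are pinched at $(n+1)m+(n-1)m=2nm$ points in total. So this part of $T_-$ consists of $2nm+n$ open discs.

Altogether,
$$
\chi(T_-)=(n-1)m+n+2nm+n=(3m+2)n-m,
$$
and both blocks are extremal.

\medskip\noindent\textit{Collars.}
Let $\Pi$ be the disc formed by the points with $x\in I_i$ and $y$ between $0$ and $p(x)/q(x)$. Since $q>0$ on $I_i$, the function $u=qy(y-p/q)$ is negative inside $\Pi$. As $P(x,0)=-p$, the curve $\{u_1=0\}$ bounds a disc $\Pi'$ close to $\Pi$ which meets $H_0$ along the same segment, and $u_1<0$ inside $\Pi'$.

By Lemma \ref{zeros}, $E$ does not vanish on $\partial\Pi$. It is positive on $I_i\times\{0\}$, so it is positive near the whole of $\partial\Pi$. There, the curve $\{u_2=0\}=\{u_1=-\varepsilon E\}$ lies on the side $u_1<0$. Together with (\ref{model}) at the two corners, this shows that $\{u_2=0\}\cap\Pi'$ is a single circle which runs along $\partial\Pi'$ without meeting it. Between this circle and $\partial\Pi'$ one has $u_1<0<u_2$, so $F>0$. This annulus is a collar on $H_0$ with base $I_i$.

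Now let $n=3$, and put $w=1/y$. Let $J$ be the image of $I_i$ under $x\mapsto 1/x$. Its ends are consecutive roots of $q$, and $p>0$ on $J$. Consider the disc formed by the points with $x\in J$ and $w$ between $0$ and $q(x)/p(x)$. The function $u/y^3=-pw(w-q/p)$ is positive inside it, and $E/y^3$ is positive on its boundary. As $R_2=q$, the curve $\{u_2=0\}$ bounds a nearby disc which meets $H_\infty$ along the same segment. By the same argument, with (\ref{model2}) in place of (\ref{model}), the curve $\{u_1=0\}=\{u_2=\varepsilon E\}$ meets this disc in a single circle running along its boundary. Between the two, one has $u_1/y^3<0<u_2/y^3$. This gives a collar on $H_\infty$ with base $J$, and Theorem \ref{elementary} is proved. \qed

\end{document}
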